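# Identifying Flexible Models of Supply without Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chiang, Collison, Magnolfi, and Sullivan (2025) identify a nonparametric oligopoly supply function by assuming that the instruments are complete. We show that this assumption is false in standard models with heterogeneous price sensitivity, and we prove identification without it. The cost shock need only be mean independent of the instruments. The supply function ranges over an infinite-dimensional analytic class that contains Bertrand, Cournot, and profit-weight conduct, as well as neural networks with analytic activations. The theorem covers logit, nested logit, and mixed logit with bounded random coefficients, and it identifies supply even outside the support of the data. It requires instruments with unbounded range, thin-tailed shocks and, when price sensitivity varies, cost shifters that enter linearly. Counterexamples show that none of these requirements can be dropped, and that neither the tail condition nor the domain of analyticity can be relaxed to its natural weaker form.

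## 1 Introduction

Predicting the price effects of a merger requires a model of how firms set prices. Because conduct is rarely known, it is attractive to learn this model from data. Chiang, Collison, Magnolfi, and Sullivan (2025, henceforth CCMS) do so by writing prices as an unknown function of market shares, demand derivatives, and cost shifters, plus a cost shock.

Their Theorem 1 identifies this function under a completeness assumption: no nonzero function of the regressors has zero mean given the instruments. The regressors are equilibrium outcomes, so it is not evident that any given market satisfies the assumption. We find that important ones do not. In a mixed logit with two types of consumers and at least two products, shares and demand derivatives reveal prices. Completeness then forces the cost shock to be zero.

This paper identifies the supply function from the CCMS moment condition without completeness. We do not replace it with independence, with a parametric family of shock distributions, or with a genericity condition. Subject to a tail bound, the distribution of the shocks may change arbitrarily with the instruments. Equilibrium selection is unrestricted. The result applies to the mixed logit models in which completeness fails.

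The argument uses the analytic structure of discrete choice demand. When shares are small, standard markups are ratios of bounded holomorphic functions of the demand index and prices. We show that the difference between two such functions, unless it is zero, has a constant sign on arbitrarily large regions and cannot be much larger nearby. Instruments can steer the market into one of these regions, and there the moment condition detects the difference.

Our hypotheses and those of CCMS are not nested. They allow all integrable supply functions, whereas we restrict the class. The statement one would most like, their theorem with completeness simply deleted, is false even for logit demand and bounded analytic supply functions. Section 4 proves this and shows where each of our main conditions binds.

We build on CCMS and on the index model of Berry and Haile (2014). Completeness, used in this way since Newey and Powell (2003), is in general not testable (Canay, Santos, and Shaikh, 2013). Known sufficient conditions restrict the conditional distribution of the regressors. They include exponential families (Newey and Powell, 2003), an independent first-stage error with a suitable characteristic function (D'Haultfœuille, 2011), and closeness to a complete family (Hu and Shiu, 2018). Matzkin (2008) and Berry and Haile (2018) avoid completeness by assuming full independence. Borusyak, Chen, Hull, and Lei (2026) identify demand counterfactuals from independent instruments and a related condition called faithfulness. To our knowledge, no earlier result identifies this supply model for every thin-tailed shock distribution that satisfies the moment condition.

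Our proof also draws on older ideas. Extreme values of instruments are used for identification at infinity (Chamberlain, 1986), and analyticity of the logit is used by Fox, Kim, Ryan, and Bajari (2012). Our main lemma is related to the uniqueness theorems for real zeros of holomorphic functions of Korevaar and Hellerstein (1968), Ronkin (1978), and Berndtsson (1978). We need to control averages as well as zeros, and do so by locating peak points in the spirit of the Wiman–Valiron method (Hayman, 1974).

Section 2 reviews the CCMS theorem and shows when its hypothesis fails. Section 3 states and proves our result. Section 4 gives the counterexamples, and Section 5 concludes. The appendices contain the remaining proofs.

## 2 Background: Identification through Completeness

**Data-generating Process:** A market has $J$ products. We observe prices $p$, shares $s$, cost shifters $\mathbf w$, ownership $\mathcal H$, and instruments. Demand is known, so the matrix $D=\partial s/\partial p$ is observed as well. Suppressing the market index, the CCMS model is

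$$p=h(s,D,\mathbf w;\mathcal H)+\omega,\qquad \mathbb E[\omega\mid \text{instruments},\mathbf w]=0. \tag{1}$$

**The Identification Problem:** If two functions satisfy (1), their difference has zero conditional mean. Assumption 6 of CCMS (completeness) says that every integrable function of $(s,D,\mathbf w)$ with this property vanishes almost surely. Their Theorem 1 concludes that $h$ is identified.

**Discussion:** Derivatives can carry a great deal of information about prices. Consider mixed logit demand with index $\delta\in\mathbb R^J$:

$$s_j=\int\frac{\exp(\delta_j+\mu_j-\alpha p_j)}{1+\sum_k\exp(\delta_k+\mu_k-\alpha p_k)}\,dP(\alpha,\mu). \tag{2}$$

**Proposition 1.** *Let $P$ consist of $I\ge2$ types with distinct positive price coefficients, and let $J\ge 2I-2$. If $(\delta,p)$ has a density, then $p$ is almost surely a function of $(s,D)$. Consequently, whatever the conduct and the instruments, (1) and completeness together imply $\omega=0$ almost surely.*

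The proof is in Appendix B. The density condition holds whenever the demand and cost shocks have a joint density given the exogenous variables and $h$ is continuously differentiable in $(\delta,p)$. This is because the map from $(\delta,p)$ to the shocks then sends null sets to null sets. In these models the CCMS theorem is vacuous.

## 3 Flexible Model of Supply

### 3.1 Model Setup

Split the cost shifters as $\mathbf w=(w,\bar w)$. The vector $w\in\mathbb R^m$ will enter linearly, while $\bar w$ enters in any way. The case $m=0$ is allowed. Everything below is conditional on $\bar w$, on $\mathcal H$, and on product characteristics outside the demand index. All functions and constants may depend on these variables.

**Assumption 1.** *(Known Index Demand)* Demand depends on prices and on $\delta=x+\xi$, where $x\in\mathbb R^J$ is observed and $\xi$ is a shock. For a known function $\Phi$ and a known linear map $A$ from $\mathbb R^{2J}$ onto $\mathbb R^d$,

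$$(s,D)=\Phi(v),\qquad v=A(\delta,p).$$

We call $v$ the *state*. One can always take $v=(\delta,p)$. With a common price coefficient $\alpha$, one can take $v=\delta-\alpha p$.

Fix a nonempty open convex cone $K\subset\mathbb R^d$. In applications it consists of directions in which shares become small.

**Definition 1.** A real-analytic function $G:\mathbb R^d\to\mathbb R$ is *regular* if, for some $v^*\in\mathbb R^d$, we have $G=N/Q$ on $v^*+K$, where:

- $N$ and $Q$ are bounded and holomorphic on the tube $v^*+K+i\mathbb R^d$;
- for some $C$, $0<Q(v)\le Ce^{C|v-v'|}Q(v')$ for all real $v,v'\in v^*+K$.

A function $g(s,D)$ with values in $\mathbb R^J$ is *admissible* if each $g_j\circ\Phi$ is regular, is bounded below and, for some $a>0$, is bounded on

$$\mathcal V_a=\{A(\delta,p):\ \delta_k+a\max(-p_k,0)\le -a\ \text{ for all }k\}.$$

The last condition says that markups and costs stay bounded as all products become unattractive. Any two translates of $K$ contain a third, so sums, differences, and products of regular functions are regular.

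**Assumption 2.** *(Admissible Supply)* For an unknown admissible $g$ and an unknown matrix $\Gamma$,

$$p=g(s,D)+\Gamma w+\omega .$$

Thus $h=g+\Gamma w$. If this equation has several solutions, any of them may be selected, possibly at random. Write $z=(x,w)$ and $U=(\xi,\omega)$. Suprema over $z$ are essential suprema.

**Assumption 3.** *(Exogeneity and Thin Tails)* $\mathbb E[\omega\mid z]=0$, and $\sup_z\mathbb E[e^{M|U|}\mid z]<\infty$ for every $M>0$.

Bounded shocks qualify, as do Gaussian shocks whose conditional means and variances are bounded. No density is required.

**Assumption 4.** *(Instrument Range)*

1. The linear map $Lz=A(x,\Gamma w)$ is onto $\mathbb R^d$.
2. There is a nonempty open convex cone $\mathcal C\subset\{z:\ x<0,\ \Gamma w\ge0\}$ with $L\mathcal C\subset K$.
3. For some $r>0$, every ball of radius $r$ contained in $\mathcal C$ has positive probability under the distribution of $z$.

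The cone may be arbitrarily narrow, and the instruments may be discrete. When $v=\delta-\alpha p$, part 1 holds with $m=0$, so $h$ depends on cost shifters as freely as in CCMS. When $v=(\delta,p)$, it requires $\Gamma$ to have rank $J$. Product-specific input prices or unit taxes provide this.

### 3.2 Discussion

The class of admissible functions is large. We describe it for three demand systems:

- mixed logit (2), where $P$ has compact support and $\alpha\ge\alpha_0>0$, with $v=(\delta,p)$ and $K=\{\delta<0,\ p>0\}$;
- the same model with a common $\alpha$, including plain logit, with $v=\delta-\alpha p$ and $K=\{v<0\}$;
- nested logit with $\alpha>0$ and nesting parameter in $[0,1)$, with $v=\delta-\alpha p$ and $K=\{0>v_1>\dots>v_J\}$, for any labeling of the products.

**Proposition 2.** *In each of these systems the following are admissible:*

*(a) the price-setting markups $-(\mathcal H\odot D)^{-1}s$ and the quantity-setting markups $-(\mathcal H\odot D^{-1})s$, for any matrix $\mathcal H$ of profit weights in $[0,1]$ with unit diagonal;*

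*(b) every function that is real analytic on a neighborhood of the closure of $\Phi(\mathbb R^d)$;*

*(c) sums of admissible functions, and componentwise products of nonnegative ones.*

The proof is in Appendix B. Part (b) includes all polynomials in $(s,D)$, and all neural networks in $(s,D)$ with sigmoid, tanh, or softplus activations. Part (c) allows, for example, a mixture of Bertrand and Cournot markups with unknown state-dependent weights, plus an unknown analytic cost function of shares.

In the setting of Proposition 1, the function that returns the price itself satisfies (1) with a zero residual. It is not admissible, because prices are unbounded on $\mathcal V_a$.

### 3.3 Identification

Call $(\tilde g,\tilde\Gamma)$ a *candidate* if $\tilde g$ is admissible and the residual $\tilde\omega=p-\tilde g(s,D)-\tilde\Gamma w$ satisfies

$$\mathbb E[\tilde\omega\mid z]=0,\qquad \sup_z\mathbb E[|\tilde\omega|^2\mid z]<\infty .$$

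Every supply function that could have generated the data under our assumptions is a candidate.

**Theorem 1.** *Under Assumptions 1–4, every candidate satisfies $\tilde\Gamma=\Gamma$ and $\tilde g=g$ on all of $\Phi(\mathbb R^d)$. Hence $h_j$ is identified for $j=1,\dots,J$.*

The main tool is the following lemma, proved in Appendix A. Its key feature is that $C_0$ does not depend on $T$.

**Lemma 1.** *Let $f\not\equiv0$ be holomorphic on $K+i\mathbb R^d$ and real on $K$, with $|f|\le1$. Let $W\subset K$ be nonempty and open. There is a constant $C_0$ with the following property. For every $T\ge1$ there is $c>0$ such that, for arbitrarily large $R$, some point $y_0\in RW$ satisfies:*

*(i) $|f(y_0)|\ge e^{-C_0R}$;*

*(ii) $y_0+u\in K$ and $|f(y_0+u)|\le e^{C_0|u|}|f(y_0)|$ for all real $u$ with $|u|\le cR$;*

*(iii) $f(y_0+u)/f(y_0)\ge\frac12e^{-C_0|u|}$ for all real $u$ with $|u|\le T$.*

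*Proof of Theorem 1.* Fix $j$. Let $F=(\tilde g_j-g_j)\circ\Phi$, and let $\beta$ be row $j$ of $\tilde\Gamma-\Gamma$. Put

$$B=F(v)+\beta\cdot w=\omega_j-\tilde\omega_j .$$

Then $\mathbb E[B\mid z]=0$ and $\sup_z\mathbb E[B^2\mid z]<\infty$. By the Cauchy–Schwarz and Markov inequalities and Assumption 3, for all $\varepsilon,M>0$ and $R\ge1$,

$$\mathbb E\big[|B|\,1\{|U|>\varepsilon R\}\mid z\big]\le C_{\varepsilon,M}\,e^{-MR}. \tag{3}$$

Call $z$ *good* if the supply equation holds almost surely given $z$ and all these conditional moment statements hold at $z$. Almost every $z$ is good.

*Step 1: the instruments locate the state.* Choose an open ball $O$ whose closure lies in $\mathcal C$. If $\beta\ne0$, choose it so that $\beta\cdot w$ does not vanish on its closure. For large $R$, Assumption 4 gives a good $z$ within distance $r$ of any prescribed point of $RO$. Any such $z$ has $\Gamma w\ge0$ and $x_k\le-c_1R$ for all $k$, where $c_1>0$ depends only on $O$.

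The sets $\mathcal V_a$ shrink as $a$ grows, so we can take $a$ such that all components of $g\circ\Phi$ and $\tilde g\circ\Phi$ are bounded on $\mathcal V_a$. Let $-C_g\le 0$ be a lower bound for the components of $g$, and set $\varepsilon=c_1/(2+2a)$. On the event $|U|\le\varepsilon R$ we have $p_k\ge-C_g-\varepsilon R$. Therefore, for large $R$,

$$\delta_k+a\max(-p_k,0)\le-c_1R+(1+a)\varepsilon R+aC_g\le-a ,$$

and so $v\in\mathcal V_a$. Since $v-Lz=A(\xi,\,g(s,D)+\omega)$, there is a constant $C$, independent of $R$ and $z$, such that

$$|F(v)|\le C\quad\text{and}\quad|v-Lz|\le C(1+|U|)\qquad\text{on }\{|U|\le\varepsilon R\}. \tag{4}$$

*Step 2: $\beta=0$.* By (3) and (4),

$$0=\mathbb E[B\mid z]=(\beta\cdot w)\Pr(|U|\le\varepsilon R\mid z)+O(1)$$

as $R\to\infty$. The probability tends to one. If $\beta\ne0$, then $|\beta\cdot w|\to\infty$ by the choice of $O$, a contradiction. Hence $\beta=0$ and $B=F(v)$.

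*Step 3: $F=0$.* Suppose not. The function $F$ is regular, so $F=N/Q$ on some $v^*+K$. Because $F$ is real analytic on $\mathbb R^d$, we have $N\not\equiv0$. Apply Lemma 1 to $f=N(v^*+\cdot)/\sup|N|$ and $W=LO$. The set $W$ is open because $L$ is onto. Write $v_0=v^*+y_0$.

Combining the lemma with the bounds on $Q$ gives a constant $C_2$, independent of $T$ and $R$, such that $|F(v_0)|\ge C_2^{-1}e^{-C_2R}$ and

$$\left|\frac{F(v_0+u)}{F(v_0)}\right|\le C_2e^{C_2|u|}\ \ \text{for }|u|\le cR,\qquad \frac{F(v_0+u)}{F(v_0)}\ge \frac{e^{-C_2|u|}}{C_2}\ \ \text{for }|u|\le T. \tag{5}$$

Choose $z^*\in RO$ with $Lz^*=y_0$, and a good $z$ within distance $r$ of $z^*$. By (4), $|v-v_0|\le C_1(1+|U|)$ on $\{|U|\le\varepsilon R\}$, where $C_1\ge1$ is independent of $T$ and $R$.

By Assumption 3, we can fix $n$ with $\Pr(|U|\le n\mid z)\ge\frac12$ for all good $z$. For $t\ge n$, take $T=C_1(1+t)$ and $\varepsilon'=\min\{\varepsilon,\,c/(2C_1)\}$. For large $R$, split the expectation over the events $|U|\le t$, $t<|U|\le\varepsilon'R$, and $|U|>\varepsilon'R$. By (5),

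$$
\begin{aligned}
0=\frac{\mathbb E[F(v)\mid z]}{F(v_0)}\ \ge\ &\frac{e^{-C_1C_2(1+n)}}{2C_2}-C_2\,\mathbb E\big[e^{C_1C_2(1+|U|)}1\{|U|>t\}\mid z\big]\\
&-C_2e^{C_2R}\,\mathbb E\big[|B|\,1\{|U|>\varepsilon'R\}\mid z\big].
\end{aligned}
$$

The first term on the right is a fixed positive number. By Assumption 3, we can choose $t$ so that the second is less than a third of the first, uniformly in $z$. With $t$ fixed, the last term tends to zero as $R\to\infty$, by (3). The right side is then positive, a contradiction. ∎

Theorem 1 dispenses with Assumption 1 (equilibrium selection) and Assumption 6 (completeness) of CCMS. Its conclusion is also stronger in a way that matters for mergers. Completeness determines $h$ only almost surely, but a post-merger equilibrium may lie outside the support of the data. Suppose that demand can be inverted for $\delta$, and that our assumptions hold under both ownership structures, $\mathcal H$ and $\tilde{\mathcal H}$. Then $\omega$ is recovered in each market, and the equation

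$$\tilde p=h\big(\Phi(A(\delta,\tilde p)),\mathbf w;\tilde{\mathcal H}\big)+\omega$$

is known at every $\tilde p$. The whole set of post-merger equilibria is therefore identified.

The proof uses extreme values of the instruments. If the shocks are independent of the instruments, these values need not occur in the data.

**Corollary 1.** *Maintain Assumptions 1–4, but replace part 3 of Assumption 4 by the following conditions. The support of $z$ has nonempty interior, and $U$ is bounded and independent of $z$. Prices are $p=\mathcal P(\delta,\Gamma w+\omega)$, where $\mathcal P$ is real analytic on $\mathbb R^{2J}$ and satisfies $\mathcal P(\delta,c)=g(\Phi(A(\delta,\mathcal P(\delta,c))))+c$ everywhere. Then the conclusion of Theorem 1 holds.*

*Proof.* The variable $B$ is a real-analytic function of $(z,U)$. Its integral against the compactly supported law of $U$ is real analytic in $z$. This integral vanishes on the support of $z$, and hence everywhere. So $\mathbb E[B\mid z]=0$ also holds in the model with the same $\mathcal P$ and $U$ but with full-support instruments. The proof of Theorem 1 applies to that model. It uses the second moment of $B$ only in (3), whose left side is now zero for large $R$. ∎

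## 4 Limits of Identification

We next show that the main hypotheses of Theorem 1 are needed, even with one product.

**Proposition 3.** *Theorem 1 becomes false if any one of the following changes is made:*

*(a) the tube in Definition 1 is replaced by its intersection with $\{|\operatorname{Im}v|\le M|\operatorname{Re}v|\}$, for any fixed $M>0$;*

*(b) the tail bound in Assumption 3 is imposed for one value of $M$ only, however large;*

*(c) part 3 of Assumption 4 is replaced by the requirement that $x$ have full support on $[-X,X]$, however large $X$ is;*

*(d) part 1 of Assumption 4 is dropped.*

*Proof.* Let $J=1$, $m=0$, and $g=0$, so that $p=\omega$. In each case we construct a bounded function $F$ of $(s,D)$ that is not almost surely zero and has $\mathbb E[F\mid x]=0$. Then $\tilde g=F$ is a second candidate.

In (a)–(c), demand is $s=\Lambda(v)=e^v/(1+e^v)$ with $v=\delta-p$. Let $\omega$ be uniform on $[-1,1]$ and independent of $(x,\nu)$, where $\nu$ is specified below. Set $\xi=\nu+\omega$, so that $v=x+\nu$. In each case $\mathbb E[\nu\mid x]=0$.

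(a) Let $\lambda=2\pi M$ and $F=\Lambda(v)^\lambda\sin(2\pi v)$. On $\operatorname{Re}v<-1$ this function is holomorphic, with $|F|\le2^\lambda e^{\lambda\operatorname{Re}v+2\pi|\operatorname{Im}v|}$. It is therefore bounded on the smaller domain. Let $x$ have full support. Give $\nu$ a density proportional to $\Lambda(x+\nu)^{-\lambda}$ on $[b,b+1]$. By continuity, some $b=b(x)\in[-1,0]$ makes its mean zero. Then $\mathbb E[F\mid x]$ is a multiple of the integral of a sine over one period, which is zero.

(b) We may take $M$ to be an integer. Let $F=s^M(2s-1)$, regarded as a function of $v$. Then $F(1)>0$, and $-e^{Mv}\le F(v)<0$ for $v<0$. Let $x$ have support $(-\infty,-x_0]$, with $x_0>0$ so large that $\bar q=e^{Mx}/F(1)\le\frac12$. Set

$$\nu=1-x\ \text{ with probability }q,\qquad \nu=-\frac{q(1-x)}{1-q}\ \text{ otherwise.}$$

The mean of $F$ is negative at $q=0$ and positive at $q=\bar q$. Take the smallest $q$ at which it vanishes. Then

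$$\mathbb E[e^{M|\nu|}\mid x]\le e^M/F(1)+\exp\{2M\bar q(1-x)\},$$

which is bounded in $x$.

(c) Let $F=2s-1$, an odd function of $v$. For large $b$, put $k=F(b)/F(1)$ and $y=x/(b-k)$. Let $v$ take the values $-b,-1,1,b$ with probabilities

$$\tfrac14-\tfrac y2,\qquad \tfrac14+\tfrac{ky}2,\qquad \tfrac14-\tfrac{ky}2,\qquad \tfrac14+\tfrac y2 .$$

Since $k$ is bounded, these are positive for all $|x|\le X$ when $b$ is large. They give $\mathbb E[v\mid x]=x$ and $\mathbb E[F\mid x]=0$.

(d) Use (2) with $\mu=0$ and two types, with weights $\pi_1\ne\pi_2$ and coefficients $0<\alpha_1<\alpha_2$. Take $v=(\delta,p)$, $K=\{\delta<-\alpha_2|p|\}$, and $\xi=0$. For a constant $\kappa$, the function $F=D/s+\kappa$ is bounded and is regular with $Q=s$. As $x\to-\infty$,

$$-D/s\to\bar\alpha(p)=\frac{\sum_i\pi_i\alpha_ie^{-\alpha_ip}}{\sum_i\pi_ie^{-\alpha_ip}} .$$

As $b\to\infty$, $\bar\alpha(b)+\bar\alpha(-b)\to\alpha_1+\alpha_2\ne2\bar\alpha(0)$. So for large $b$, the three points $(p,\bar\alpha(p))$ with $p\in\{-b,0,b\}$ are not collinear. Let $\kappa$ be the average of the three values of $\bar\alpha$, and let $\omega$ be supported on $\{-b,0,b\}$.

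Its probabilities must sum to one and give $\mathbb E[\omega\mid x]=\mathbb E[F\mid x]=0$. As $x\to-\infty$, this linear system converges to a nonsingular one with solution $(\frac13,\frac13,\frac13)$. It therefore has a positive solution for all $x$ below some $-x_0$. Let $x$ have support $(-\infty,-x_0]$. ∎

The market in part (a) satisfies Assumptions 1–4 in their original form. It shows that completeness can fail under plain logit demand while Theorem 1 applies, and that some restriction on the supply function is then unavoidable. Part (d) shows that, with heterogeneous price sensitivity, demand shifters alone are not enough.

## 5 Conclusion

The CCMS moment condition identifies a flexible supply function without completeness. The class of functions includes the usual price-setting and quantity-setting models. The demand systems include ones in which completeness is impossible.

Several questions remain open. Our mixed logit results require bounded random coefficients, so they cover a finite quadrature of a normal distribution but not the normal itself. The proof relies on analytic continuation and gives no rate of convergence for estimators. Finally, like the theorem of CCMS, ours concerns ownership structures that occur in the data. Extrapolating to others requires restrictions that link conduct across structures.

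## References

Anderson, T. W., and H. Rubin (1956). Statistical inference in factor analysis. *Proceedings of the Third Berkeley Symposium* 5, 111–150.

Berndtsson, B. (1978). Zeros of analytic functions of several variables. *Arkiv för Matematik* 16, 251–262.

Berry, S., and P. Haile (2014). Identification in differentiated products markets using market level data. *Econometrica* 82, 1749–1797.

Berry, S., and P. Haile (2018). Identification of nonparametric simultaneous equations models with a residual index structure. *Econometrica* 86, 289–315.

Borusyak, K., J. Chen, P. Hull, and L. Lei (2026). Nonparametric identification of demand without exogenous product characteristics. arXiv:2512.23211.

Canay, I., A. Santos, and A. Shaikh (2013). On the testability of identification in some nonparametric models with endogeneity. *Econometrica* 81, 2535–2559.

Chamberlain, G. (1986). Asymptotic efficiency in semi-parametric models with censoring. *Journal of Econometrics* 32, 189–218.

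Chiang, H. D., J. Collison, L. Magnolfi, and C. Sullivan (2025). Enhancing the merger simulation toolkit with ML/AI. arXiv:2506.05225.

D'Haultfœuille, X. (2011). On the completeness condition in nonparametric instrumental problems. *Econometric Theory* 27, 460–471.

Fox, J., K. Kim, S. Ryan, and P. Bajari (2012). The random coefficients logit model is identified. *Journal of Econometrics* 166, 204–212.

Hayman, W. K. (1974). The local growth of power series: a survey of the Wiman–Valiron method. *Canadian Mathematical Bulletin* 17, 317–358.

Hu, Y., and J.-L. Shiu (2018). Nonparametric identification using instrumental variables: sufficient conditions for completeness. *Econometric Theory* 34, 659–693.

Korevaar, J., and S. Hellerstein (1968). Discrete sets of uniqueness for bounded holomorphic functions $f(z,w)$. In *Entire Functions and Related Parts of Analysis*, AMS, 273–284.

Matzkin, R. (2008). Identification in nonparametric simultaneous equations models. *Econometrica* 76, 945–978.

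Newey, W., and J. Powell (2003). Instrumental variable estimation of nonparametric models. *Econometrica* 71, 1565–1578.

Ronkin, L. I. (1978). Discrete sets of uniqueness for entire functions of exponential type in several variables. *Siberian Mathematical Journal* 19, 101–108.

## Appendix A: Proof of Lemma 1

Write $\mathcal T=K+i\mathbb R^d$. We use the following form of the Phragmén–Lindelöf principle.

**(PL)** Let $k$ be holomorphic near $\{\operatorname{Re}\lambda\ge0\}$, with $|k|\le M$ on this half-plane. If $\limsup_{R\to\infty}R^{-1}\log|k(R)|\le-a$ for some $a\ge0$, then $|k(R)|\le Me^{-aR}$ for all $R\ge0$.

Indeed, for $0\le a'<a$, the function $k(\lambda)e^{a'\lambda}$ has exponential type and is bounded on the edges of the two quadrants. It is thus bounded on the half-plane, and hence by its bound $M$ on the imaginary axis.

*Step 1: a decay rate in each direction.* For $\theta\in K$, define

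$$\gamma(\theta)=\limsup_{R\to\infty}\frac1R\log\max_{b\in[0,1]^d}|f(b+R\theta)|\ \in[-\infty,0].$$

This function is positively homogeneous of degree one. We claim that

$$\limsup_{R\to\infty}\frac1R\log|f(b+R\theta)|\le\gamma(\theta)\qquad\text{for every }b\in\mathbb C^d. \tag{A1}$$

For a small $c'>0$, the function $f(\cdot+R\theta)$ is holomorphic and bounded by one near the closed polydisc of radius $c'R$. Let $\mathfrak g$ be the Green function of $\mathbb C\setminus[0,1]$ with pole at infinity, and let $\mathfrak g_R=\min_{|\lambda|=c'R}\mathfrak g(\lambda)$, which tends to infinity.

Suppose $k$ is holomorphic with $|k|\le1$ on the closed disc of radius $c'R$, and $|k|\le e^{-a}$ on $[0,1]$ with $a\ge0$. The maximum principle gives $\log|k(\lambda)|\le-a(1-\mathfrak g(\lambda)/\mathfrak g_R)$. Applying this in each coordinate in turn yields, for large $R$,

$$\log|f(b+R\theta)|\le\prod_{l=1}^d\Big(1-\frac{\mathfrak g(b_l)}{\mathfrak g_R}\Big)\cdot\log\max_{b'\in[0,1]^d}|f(b'+R\theta)| .$$

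The product tends to one, which proves (A1).

*Step 2: the rate is convex and bounds $f$.* For $b\in\mathcal T$, apply (PL) and (A1) to $\lambda\mapsto f(b+\lambda\theta)$. This gives

$$|f(b+R\theta)|\le e^{R\gamma(\theta)}\qquad(b\in\mathcal T,\ R>0). \tag{A2}$$

In particular $\gamma(\theta)$ is finite, since otherwise $f$ would vanish on the open set $\mathcal T+\theta$.

For $\theta'\in K$, the function $\lambda\mapsto f(b+R\theta+\lambda\theta')$ is bounded by $e^{R\gamma(\theta)}$ on the half-plane, by (A2). Another application of (PL) and (A1) gives

$$|f(b+R(\theta+\theta'))|\le e^{R(\gamma(\theta)+\gamma(\theta'))}.$$

Since $[0,1]^d+R_0(\theta+\theta')\subset K$ for large $R_0$, it follows that $\gamma(\theta+\theta')\le\gamma(\theta)+\gamma(\theta')$. Hence $\gamma$ is convex.

Finally, for $\zeta\in\mathcal T$ and $0<\tau<1$, use (A2) with $\theta=\operatorname{Re}\zeta$, $R=\tau$, and $b=\zeta-\tau\theta$. Letting $\tau\to1$,

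$$|f(\zeta)|\le e^{\gamma(\operatorname{Re}\zeta)}. \tag{A3}$$

*Step 3: choice of a peak point.* A finite convex function is differentiable almost everywhere. Fix a point $\theta\in W$ of differentiability and let $\ell=\nabla\gamma(\theta)$. By homogeneity, $\gamma(\theta)=\ell\cdot\theta$. Neither $\theta$ nor $\ell$ depends on $T$.

Set $\eta=1/(116T)$. Choose $\epsilon\in(0,1]$ such that

$$\theta+y\in W\quad\text{and}\quad\gamma(\theta+y)\le\ell\cdot(\theta+y)+\eta\epsilon\qquad\text{for }|y|\le\epsilon .$$

Put $\rho=\epsilon R$ and $\kappa=8\eta/\rho$, and define

$$\chi(\zeta)=f(R\theta+\zeta)\exp\Big\{-\ell\cdot(R\theta+\zeta)-\kappa\sum_l\zeta_l^2\Big\}.$$

By (A3),

$$|\chi(\zeta)|\le\exp\{\eta\rho-\kappa|\operatorname{Re}\zeta|^2+\kappa|\operatorname{Im}\zeta|^2\}\qquad\text{for }|\operatorname{Re}\zeta|\le\rho . \tag{A4}$$

By the definition of $\gamma(\theta)$, there are arbitrarily large $R$ for which $|\chi(b)|\ge e^{-\eta\rho}$ at some $b\in[0,1]^d$. Take such an $R$, and let $y^*$ maximize $|\chi|$ on the real ball $|y|\le\rho$. Then $|\chi(y^*)|\ge e^{-\eta\rho}$. By (A4), $\kappa|y^*|^2\le2\eta\rho$, that is, $|y^*|\le\rho/2$.

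Set $y_0=R\theta+y^*\in RW$. Then

$$|f(y_0)|\ge\exp\{-\eta\rho-|\ell||y_0|\}\ge\exp\{-(1+|\ell|(|\theta|+1))R\},$$

which is (i).

*Step 4: behavior near the peak.* Define $\psi(\zeta)=\chi(y^*+\zeta)/\chi(y^*)$ for complex $\zeta$ with $|\zeta|\le\rho/2$. At real points $\psi$ is real and $|\psi|\le1$. At all points $|\psi|\le e^{4\eta\rho}$, by (A4).

Fix a real $u$ with $|u|\le\rho/4$ and a real unit vector $\mathbf e$. Let $k(\lambda)=\psi(u+\lambda\mathbf e)$ for $|\lambda|\le r_0=\rho/4$. In the upper half-disc, the harmonic measure of the arc is

$$\frac2\pi\arg\frac{r_0+\lambda}{r_0-\lambda}\le\frac{4|\lambda|}{\pi r_0},$$

and the lower half-disc is symmetric. The maximum principle therefore gives

$$\log|k(\lambda)|\le4\eta\rho\cdot\frac{4|\lambda|}{\pi r_0}\le21\eta|\lambda| .$$

For large $R$ we have $1/(21\eta)\le r_0$. Cauchy's estimate on the circle of radius $1/(21\eta)$ gives $|k'(0)|\le21e\eta\le58\eta$. Since $\psi(0)=1$, and $T\le\rho/4$ for large $R$, we obtain

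$$\psi(u)\ge1-58\eta|u|\ge\tfrac12\qquad\text{for real }u\text{ with }|u|\le T .$$

For real $u$ with $|u|\le\rho/2$, we have $y_0+u\in RW\subset K$ and

$$\frac{f(y_0+u)}{f(y_0)}=\psi(u)\exp\{\ell\cdot u+2\kappa\,y^*\!\cdot u+\kappa|u|^2\}.$$

The exponent is at most $(|\ell|+12\eta)|u|$ in absolute value. This proves (ii) and (iii), with $c=\epsilon/2$ and $C_0=12+|\ell|(|\theta|+1)$. ∎

## Appendix B: Demand Systems

### B.1 Proof of Proposition 1

The argument adapts the recovery of diagonal entries in factor analysis (Anderson and Rubin, 1956). Let type $i$ have weight $\pi_i>0$ and choice probabilities $s_{ij}$ for $j=0,\dots,J$, where $0$ is the outside good. Let $S$ be the $(J+1)\times I$ matrix with entry $s_{ij}$ in row $j$ and column $i$. Define

$$\Sigma=S\operatorname{diag}(\pi_i\alpha_i)S'.$$

Its off-diagonal entries are observed, because $\Sigma_{jk}=D_{jk}$ for distinct $j,k\ge1$, and $\Sigma_{0k}=-\sum_{j\ge1}D_{jk}$. The vector $S\pi$ of shares is also observed.

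Put $a=(\sum_i\pi_i/\alpha_i)^{-1}$ and $\mathbf n=(1/\alpha_i)_i$. By the Cauchy–Schwarz inequality, $\operatorname{diag}(\pi_i\alpha_i)-a\pi\pi'$ is positive semidefinite, with kernel spanned by $\mathbf n$. Write it as $VV'$, where $V$ has $I-1$ columns. Then

$$\Psi=\Sigma-a(S\pi)(S\pi)'=(SV)(SV)'$$

has rank at most $I-1$, and its off-diagonal entries are observed.

Fix $j$. Since $J\ge2I-2$, there are disjoint sets $\mathcal I,\mathcal I'\subset\{0,\dots,J\}\setminus\{j\}$, each of size $I-1$. The minor of $\Psi$ with rows $\{j\}\cup\mathcal I$ and columns $\{j\}\cup\mathcal I'$ vanishes. The only diagonal entry it contains is $\Psi_{jj}$. That entry is therefore a rational function of $(s,D)$ wherever its cofactor,

$$\pm\det(S_{\mathcal I}V)\det(S_{\mathcal I'}V),$$

is nonzero.

The factor $\det(S_{\mathcal I}V)$ is analytic in $(\delta,p)$. It is nonzero exactly when the rows of $S_{\mathcal I}$ and $\mathbf n$ are linearly independent. As all components of $\delta$ tend to $-\infty$, row $0$ tends to $(1,\dots,1)$, which is not proportional to $\mathbf n$. Row $k\ge1$, multiplied by $e^{-\delta_k}$, tends to $(e^{\mu_{ik}-\alpha_ip_k})_i$. As $p_k$ varies, these vectors span $\mathbb R^I$, because the $\alpha_i$ are distinct. Prices can thus be chosen one at a time to make the limiting vectors independent. The factor is not identically zero, so it is nonzero almost everywhere. The same holds for $\mathcal I'$.

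It follows that $(s,D)$ almost surely determines $\Sigma$, and hence its row sums $m_j=\sum_i\pi_i\alpha_is_{ij}$. Now $(s_j,-m_j)_{j\ge1}$ is the gradient in $(\delta,p)$ of

$$\sum_i\pi_i\log\Big(1+\sum_ke^{\delta_k+\mu_{ik}-\alpha_ip_k}\Big).$$

This function has a positive definite Hessian, since at least two of the $\alpha_i$ differ. Its gradient is therefore injective, with a continuous inverse. Thus $p$ is almost surely a Borel function of $(s,D)$.

Finally, $\omega_j=p_j-h_j$ is then an integrable function of $(s,D,\mathbf w)$ with zero conditional mean. Completeness makes it zero. ∎

### B.2 Proof of Proposition 2

In all three systems $\Phi$ is bounded and real analytic. We first check that it extends holomorphically to a translate of the tube, with arbitrarily small supremum.

For mixed logit, take $\operatorname{Re}\delta<-n$ and $\operatorname{Re}p>0$, or $\operatorname{Re}v<-n$ when $\alpha$ is common. Every exponential in (2) is then $O(e^{-n})$, uniformly. The denominators stay near one, and $(s,D)=O(e^{-n})$.

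For nested logit with parameter $\sigma$, take $v^*=-n(1,2,\dots,J)$. Let $l$ be the first product in a nest. On the tube, the sum of $e^{v_k/(1-\sigma)}$ over that nest equals $e^{v_l/(1-\sigma)}(1+O(e^{-n}))$. Its power $1-\sigma$ is therefore holomorphic and $O(e^{-n})$, and the within-nest shares are holomorphic and bounded. Again $(s,D)=O(e^{-n})$.

Part (b) follows with $Q=1$. Indeed, the closure of $\Phi(\mathbb R^d)$ is compact and contains the origin, and a function that is real analytic at the origin extends to a complex neighborhood of it. Part (c) is immediate from the definition.

For part (a), let $E=\operatorname{diag}(s)^{-1}D$. The two markups are

$$-(\mathcal H\odot E)^{-1}\mathbf 1\qquad\text{and}\qquad-(\mathcal H\odot E^{-1})\mathbf 1 .$$

The matrix $E$ has bounded entries, and its off-diagonal entries are nonnegative. Each row sum of $-E$ is at least a number $\kappa(v)>0$. For mixed logit, $\kappa$ is $\alpha_0$ times the smallest probability of the outside good across consumers. For nested logit, $\kappa=\alpha s_0$. The same lower bound holds for the row sums of $-\mathcal H\odot E$.

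Both matrices are therefore strictly diagonally dominant with nonpositive off-diagonal entries. Their inverses are nonnegative, with row sums at most $1/\kappa$. By Gershgorin's theorem, their determinants are at least $\kappa^J$. Hence both markups are real analytic and lie in $[0,1/\kappa]$.

For large $a$, $\kappa$ is bounded away from zero on $\mathcal V_a$, so the markups are bounded there. We may also choose $v^*$ with $v^*+K\subset\mathcal V_a$.

By Cramer's rule, each markup is a polynomial in $(s,D)$ divided by $Q=\det(-\mathcal H\odot D)$ or by $Q=\det(-D)$. Numerator and denominator are bounded and holomorphic on the tube. On $v^*+K$, the ratio $Q/\prod_js_j$ lies between two positive constants. Each $\log s_j$ has a bounded gradient in $v$. Hence $0<Q(v)\le Ce^{C|v-v'|}Q(v')$, as required. ∎
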